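\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title[Energy conservation at Type I Euler singularities]{Energy conservation at Type~I singularities of the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite energy solutions of the 3D incompressible Euler equations which are classical for $t<0$ and obey the Type~I bound $|\nabla u|\le A/(-t)$. Chae and Wolf proved that their energy cannot concentrate at a point at time $t=0$. We prove, without symmetry or self-similarity, that it cannot concentrate on any porous set. This rules out curves, surfaces, and all sets of Assouad dimension less than three. Energy is therefore conserved at the blowup time whenever the singular set is a countable union of such sets. We also improve by a power the velocity bound $(-t)^{-3/5}$ given by the energy. For axisymmetric solutions we prove energy conservation with no condition on the singular set and, when the circulation is initially bounded, the bound $|u|\le C(-t)^{-1/2}$. The proofs adapt the zoom at an Euler length of Constantin, Ignatova, and Vicol~\cite{CIV}, with the length now read off from the solution.
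\end{abstract}
\maketitle

\section{Introduction}

A classical solution of the Euler equations conserves its kinetic energy. It is not known whether part of that energy can be lost at the instant of a first singularity, even when the singularity forms at the self-similar rate.

We consider the 3D incompressible Euler equations
\begin{equation}\label{eq:euler}
\p_tu+(u\cdot\nabla)u+\nabla p=0\,,\qquad \dv u=0\,,
\end{equation}
on $\RR^3\times[-T,0)$, with pressure $p=R_iR_j(u_iu_j)$, where the $R_i$ are the Riesz transforms.\footnote{We write $B(x,r)$ for open balls, $B(r)=B(0,r)$, and $|K|$ for Lebesgue measure. Matrices carry the Euclidean norm, so that $|\curl u|\le\sqrt2|\nabla u|$, and $(\dv(a\otimes b))_j=\p_i(a_ib_j)$. Measures converge when tested against compactly supported continuous functions.} We call $u$ a \emph{Type~I solution with constant $A$} if $u\in C^1(\RR^3\times[-T,0))\cap L^\infty(-T,0;L^2(\RR^3))$ solves~\eqref{eq:euler} and
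\begin{equation}\label{eq:typeI}
\norm{\nabla u(\cdot,t)}_{L^\infty(\RR^3)}\le\frac{A}{(-t)}\qquad\mbox{for all }t\in[-T,0)\,.
\end{equation}
The constant $A$ may be arbitrarily large.

As we recall in Section~\ref{sec:measure}, when $t\uparrow0$ the fields $u(\cdot,t)$ have a weak limit $u(\cdot,0)$ in $L^2$, and the measures $|u(\cdot,t)|^2dx$ converge to a measure $\Ecal$, the \emph{energy measure}~\cite{LS18}. The \emph{defect} $\mu=\Ecal-|u(\cdot,0)|^2dx$ is nonnegative, and its mass is the energy lost at $t=0$. We say that \emph{energy is conserved at $t=0$} if $\mu=0$. Equivalently,
\[
\norm{u(\cdot,0)}_{L^2}=\norm{u(\cdot,-T)}_{L^2}\,,
\]
and $u(\cdot,t)\to u(\cdot,0)$ strongly in $L^2$. The \emph{singular set} $S$ consists of the points $x$ such that $\nabla u$ is unbounded on $B(x,r)\times[-T,0)$ for every $r>0$.

\subsection{Main results}
The sets which we exclude are the following.

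\begin{definition}[{\bf Porous set}]\label{def:porous}
A set $F\subset\RR^3$ is \emph{porous} if there are $\kappa,\rho_0>0$ such that every ball of radius $\rho\le\rho_0$ contains a ball of radius $\kappa\rho$ disjoint from $F$.
\end{definition}

The closure of a porous set is porous, and it is Lebesgue null by the density theorem. Lipschitz graphs of dimension one or two are porous. A bounded set is porous exactly when its Assouad dimension is less than three~\cite{Luukkainen98}.

\begin{theorem}[{\bf No energy on porous sets}]\label{thm:porous}
Let $u$ be a Type~I solution on $[-1,0)$. Then $\Ecal(F)=0$ for every closed porous set $F$. In particular, if $S$ is a countable union of porous sets, then energy is conserved at $t=0$.
\end{theorem}

A set of small Hausdorff dimension need not be porous. Such sets are covered by the second result.

\begin{theorem}[{\bf A power gain over the energy bound}]\label{thm:power}
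For every $A>0$ there is $d=d(A)\in(0,1)$ with the following property. For each Type~I solution on $[-1,0)$ with constant $A$ there is $C<\infty$ such that
\begin{equation}\label{eq:power}
\Ecal(B(x,r))\le Cr^d\,,\qquad \norm{u(\cdot,t)}_{L^\infty}\le C(-t)^{-\frac{3-d}{5-d}}\,,
\end{equation}
for all $x\in\RR^3$, $r>0$, and $t\in[-1,0)$. In particular, energy is conserved at $t=0$ if $S$ has Hausdorff dimension less than $d$.
\end{theorem}

In axial symmetry nothing needs to be assumed about $S$. We write $x=(x',x_3)$, and we let $u_\theta$ be the swirl and $\Gamma=|x'|u_\theta$ the circulation.

\begin{theorem}[{\bf Axisymmetric solutions}]\label{thm:axi}
Let $u$ be an axisymmetric Type~I solution on $[-1,0)$.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Energy is conserved at $t=0$.
\item If $\Gamma(\cdot,-1)$ is bounded, then $\sup_{-1\le t<0}(-t)^{1/2}\norm{u(\cdot,t)}_{L^\infty}<\infty$.
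\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:comments}
We comment on the scope of these statements.
\begin{itemize}[leftmargin=2em]
\item[(a)] Dimensional analysis gives no reason to prefer one dimension for the set that receives the energy. Suppose, in the spirit of the $\beta$-model~\cite{FSN78}, that at time $t$ a fixed amount of energy sits in $\ell^{-D}$ eddies of size $\ell$, each with turnover time $-t$. Then $\ell\approx(-t)^{2/(5-D)}$, and~\eqref{eq:typeI} holds for every $D\in[0,3]$. Theorem~\ref{thm:porous} excludes collapse onto a filament ($D=1$), onto a sheet ($D=2$), and onto any self-similar Cantor set with the open set condition and dimension $D<3$.
\item[(b)] Suppose that $\norm{u(\cdot,t)}_{L^\infty}\ge c(-t)^{\gamma-1}$ along a sequence $t\uparrow0$. This is the case for an asymptotically self-similar or discretely self-similar blowup with exponent $\gamma$. Then Theorem~\ref{thm:power} gives $\gamma\ge2/(5-d)>2/5$, and Theorem~\ref{thm:axi}(b) gives $\gamma\ge1/2$ in the axisymmetric case. No profile is needed.
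\item[(c)] We do not prove that every Type~I solution conserves energy. A non-axisymmetric solution which loses energy is not excluded, but its singular set must have Hausdorff dimension at least $d(A)$, and a bounded piece of that set must have Assouad dimension three. The number $d(A)$ comes from a compactness argument and is not explicit.
\end{itemize}
\end{remark}

\subsection{Prior results}
By the theorem of Beale, Kato, and Majda~\cite{BKM84}, the maximum of the vorticity is not integrable in time at a singularity, so~\eqref{eq:typeI} is the slowest power rate at which blowup can occur. It is also the self-similar rate. Self-similar and asymptotically self-similar singularities with $C^{1,\alpha}$ velocity were constructed by Elgindi~\cite{Elgindi21} and, for all $\alpha<1/3$, by Chen~\cite{Chen26}. Blowup from smooth data has been announced by OpenAI; see the exposition of Zheng~\cite{Zheng26}. We make no claim about the rate of that blowup.

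Energy concentration at a first singular time was studied by Shvydkoy~\cite{Shvydkoy13} and by Leslie and Shvydkoy~\cite{LS18}. They bound the dimension of $\Ecal$ from below in terms of the integrability of $u$. For $u\in L^q_tL^\infty_x$ the bound is $3-2/(q-1)$. The hypothesis~\eqref{eq:typeI} and the energy give only $|u|\le C(-t)^{-3/5}$, which corresponds to $q=5/3$ and to dimension zero. The closest result to ours is that of Chae and Wolf~\cite{CW20}, who proved that under~\eqref{eq:typeI} the energy measure has no atoms. To our knowledge, concentration on a set of positive dimension had not been excluded under~\eqref{eq:typeI} alone.

Constantin, Ignatova, and Vicol~\cite{CIV26} proved that $\gamma\ge2/5$ for finite energy blowups which obey a self-similar bound on the gradient of the vorticity. They also proved that $\gamma\ge1/2$ for exactly self-similar axisymmetric $C^2$ profiles. In~\cite{CIV} they lowered the regularity required of the profile, and proved that axisymmetric Navier-Stokes solutions are regular if they satisfy matched velocity and vorticity bounds at a prescribed length $\ell(t)\gg\sqrt{-t}$. Theorem~\ref{thm:axi}(b) is an inviscid statement in which neither a profile, nor a length, nor a bound on the potential vorticity is given.

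\subsection{Main ideas of the proof}
We take our scheme from~\cite{CIV}. One zooms in with the Euler scaling, at a length for which a known bounded quantity becomes negligible. In the resulting ancient solution one follows the vorticity along particle trajectories to a time at which it must vanish. The limit is then harmonic, hence constant in space, and this contradicts the way in which it was selected.

For Theorem~\ref{thm:porous} the zoom is dictated by $\Ecal$. At a typical point of $F$ we pair the length $r$ with the amplitude $\lambda=(r^{-3}\Ecal(B(x_0,r)))^{1/2}$ and the time $r/\lambda$. The quantity which becomes negligible is the terminal energy lying off $F$. The limit generally has infinite energy, and the rescaling gives information only at the terminal time. We recover bounds at earlier times by an induction from large radii to small ones (Lemma~\ref{lem:backward}).

Away from the support of its energy measure, the limit differs from a potential flow by less than any power of the remaining time (Lemma~\ref{lem:decay}). By~\eqref{eq:typeI}, material loops lengthen at most like a fixed power. Kelvin's theorem then shows that all fluid which ends up off that support has always been irrotational. If the support is Lebesgue null, incompressibility says that this is almost all of the fluid.

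Lemma~\ref{lem:decay} is a local version of the decay estimates of Chae and Wolf~\cite{CW20}, who also combined such decay with vorticity transport. Removing the harmonic part of the pressure goes back to Wolf~\cite{Wolf17}. Our contribution is to carry this out for infinite energy limits and for an arbitrary null support, and to connect it with the tangent measures of $\Ecal$.

For Theorem~\ref{thm:axi}(b) the negligible quantity is the circulation, as in~\cite{CIV} and, earlier, in the work of Seregin~\cite{Seregin24}. The bound on the potential vorticity assumed in~\cite{CIV} is replaced by a count of volume. Conservation of volume was played against self-similar scaling by Chae~\cite{Chae07}.

\begin{remark}[\textbf{Why porosity?}]
Porosity survives the zoom, whereas having measure zero does not: the tangent measures of a measure carried by a null set may have full support. For a limit with full support no particle ends up in a quiet region, and our argument gives no information.
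\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sec:aux} contains the construction of $\Ecal$, the backward energy bound, and a transport lemma. In Section~\ref{sec:ancient} we construct the ancient limits and prove that their energy measures cannot have null support. Theorems~\ref{thm:porous} and~\ref{thm:power} are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:axi} in Section~\ref{sec:axi}.

\section{The energy measure and auxiliary results}\label{sec:aux}

If $f$ has Lipschitz constant $L$ on $B(y,\rho)$, then averaging over this ball gives
\begin{equation}\label{eq:interp}
|f(y)|\le\rho^{-3/2}\norm{f}_{L^2(B(y,\rho))}+L\rho\,.
\end{equation}

\subsection{The energy measure}\label{sec:measure}
Let $u$ be a Type~I solution on $[-T,0)$. Taking $\rho=(-t)^{2/5}$ in~\eqref{eq:interp}, we get $\norm{u(\cdot,t)}_{L^\infty}\le C(-t)^{-3/5}$. Since $\norm{p}_{L^2}\le C\norm{u}_{L^\infty}\norm{u}_{L^2}$, the flux in the identity
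\[
\p_t|u|^2+\dv\big((|u|^2+2p)u\big)=0
\]
belongs to $L^1(\RR^3\times(-T,0))$. It follows that $\norm{u(\cdot,t)}_{L^2}$ is constant, that the measures $|u(\cdot,t)|^2dx$ are tight, and that they converge to a measure $\Ecal$ of the same mass. For $\varphi\in C^1_c(\RR^3)$ and any function $c(t)$ we have
\begin{equation}\label{eq:energy}
\int\varphi\,d\Ecal-\int\varphi|u(\cdot,t)|^2dx=\int_t^0\!\!\int\big(|u|^2+2(p-c)\big)u\cdot\nabla\varphi\,dx\,dt'\,.
\end{equation}
Likewise $\p_tu\in L^1(-T,0;H^{-1})$, so the weak limit $u(\cdot,0)$ exists. Weak lower semicontinuity gives $\mu\ge0$. Near a point outside $S$ the family $u(\cdot,t)$ is precompact in $L^2$, and hence
\begin{equation}\label{eq:support}
\supp\mu\subset S\,.
\end{equation}

Given $x_0\in\RR^3$ and $r,\lambda>0$, the rescaled field
\begin{equation}\label{eq:zoom}
U(y,s)=\lambda^{-1}u\big(x_0+ry,\ rs/\lambda\big)
\end{equation}
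is a Type~I solution on $[-T\lambda/r,0)$ with the same constant $A$. Its energy measure is $K\mapsto\lambda^{-2}r^{-3}\Ecal(x_0+rK)$, and its defect is obtained from $\mu$ in the same way.

\subsection{Energy bounds backward in time}
The constants in the next lemma depend neither on $T$ nor on the total energy.

\begin{lemma}[{\bf The terminal energy controls the past}]\label{lem:backward}
Let $u$ be a Type~I solution on $[-T,0)$ with constant $A$, and suppose that $\Ecal(B(R))\le C_1R^3$ for all $R\ge1$. There are $\delta\in(0,1)$ and $C<\infty$, depending only on $A$ and $C_1$, such that for all $R\ge1$ and all $t\in[-T,0)$ with $|t|\le\delta R$,
\begin{equation}\label{eq:backward}
\int_{B(R)}|u(\cdot,t)|^2\le CR^3\,,\qquad
\norm{u(\cdot,t)}_{L^\infty(B(R))}\le C\Big(\frac R{|t|}\Big)^{3/5}\,,
\end{equation}
and, for a suitable constant $c_R(t)$,
\begin{equation}\label{eq:backward:p}
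\norm{p(\cdot,t)-c_R(t)}_{L^2(B(R))}\le CR^{3/2}\Big(\frac R{|t|}\Big)^{3/5}\,.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:backward}]
It suffices to treat $R=2^k$ with $k\ge0$. Set $K=8C_1+1$ and, with $\delta\in(0,1)$ to be chosen,
\[
m(R)=\sup\Big\{R^{-3}\int_{B(R)}|u(\cdot,t)|^2\ :\ t\in[-T,0),\ |t|\le\delta R\Big\}\,.
\]
The total energy is finite, so $m(R)\le K$ for all large $R$. We assume that $m(2^jR)\le K$ for every $j\ge1$, and we prove that $m(R)\le K$. Below, $|t|\le\delta R$, and $C$ depends only on $A$ and $K$.

We apply~\eqref{eq:interp} at the points of $B(3R)$ with $\rho=R^{3/5}|t|^{2/5}\le R$. Since $m(4R)\le K$, this gives
\begin{equation}\label{eq:back:sup}
\norm{u(\cdot,t)}_{L^\infty(B(3R))}\le C(R/|t|)^{3/5}\,.
\end{equation}
Write $p=p_1+p_2$, where $p_1=R_iR_j(\mathbf 1_{B(3R)}u_iu_j)$. By~\eqref{eq:back:sup} and the $L^2$ boundedness of the Riesz transforms, $\norm{p_1}_{L^2}\le CR^{3/2}(R/|t|)^{3/5}$. On $B(2R)$ we have
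\[
|\nabla p_2|\le C\int_{|z|\ge3R}\frac{|u(z,t)|^2}{|z|^4}\,dz\le C\sum_{j\ge2}\frac{m(2^jR)}{2^jR}\le\frac CR\,.
\]
With $c_R(t)=p_2(0,t)$ we conclude that
\begin{equation}\label{eq:back:p}
\norm{p-c_R}_{L^2(B(2R))}\le CR^{3/2}(R/|t|)^{3/5}\,.
\end{equation}

Now take $\varphi$ in~\eqref{eq:energy} supported in $B(2R)$, with $0\le\varphi\le1$, $\varphi=1$ on $B(R)$, and $|\nabla\varphi|\le C/R$. By~\eqref{eq:back:sup} and~\eqref{eq:back:p},
\[
\int_{B(R)}|u(\cdot,t)|^2\le8C_1R^3+CR^2\int_t^0\Big(\frac R{|t'|}\Big)^{3/5}dt'\le\big(8C_1+C\delta^{2/5}\big)R^3\,.
\]
We choose $\delta$ so that $C\delta^{2/5}\le1$, which closes the induction. Thus $m(R)\le K$ for all dyadic $R\ge1$, and~\eqref{eq:back:sup} and~\eqref{eq:back:p} hold for each of them.
\end{proof}

\subsection{Transport}
Our limits are only Lipschitz in space, so we fix a class for them. An \emph{ancient solution} is a continuous divergence free field $U$ on $\RR^3\times(-\infty,s_*)$, with $s_*\le0$, such that $|\nabla U|\le A/|s|$ and
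\begin{equation}\label{eq:weak}
\curl\big(\p_sU+\dv(U\otimes U)\big)=0
\end{equation}
in distributions. We also require that $\limsup_{R\to\infty}R^{-3}\int_{B(R)}|U(\cdot,s)|^2<\infty$ for each $s$. By the mean value property and Liouville's theorem, this growth condition implies that
\begin{equation}\label{eq:liouville}
\mbox{a component of $U(\cdot,s)$ which is harmonic on $\RR^3$ is constant.}
\end{equation}
The vorticity $\omega=\curl U$ is weak-$*$ continuous in $s$, obeys $|\omega|\le\sqrt2A/|s|$, and solves
\begin{equation}\label{eq:vorticity}
\p_s\omega+\dv(U\otimes\omega-\omega\otimes U)=0\,.
\end{equation}
Given $s_0<s_*$, we let $X(\cdot,s)$ be the flow of $U$ with $X(a,s_0)=a$. Each $X(\cdot,s)$ is a bi-Lipschitz map which preserves volume. Gr\"onwall's inequality gives
\begin{equation}\label{eq:stretch}
\operatorname{Lip}X(\cdot,s)\le(|s_0|/|s|)^A\qquad\mbox{for }s_0\le s<s_*\,.
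\end{equation}

\begin{lemma}[{\bf Constancy along trajectories}]\label{lem:transport}
Let $O\subset\RR^3$ be open and invariant under the flow. Let $q$ be locally bounded on $O\times(-\infty,s_*)$ and weak-$*$ continuous in $s$, with $\p_sq+\dv(Uq)=0$ there. Then for each $s$ we have $q(X(a,s),s)=q(a,s_0)$ for almost every $a\in O$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
For $\psi\in C_c^\infty(O)$ define $\Psi$ by $\Psi(X(a,s),s)=\psi(a)$. On compact time intervals $\Psi$ is Lipschitz and compactly supported in $O$, and $\p_s\Psi+U\cdot\nabla\Psi=0$ almost everywhere. Since $q$ and $Uq$ are locally bounded, $\Psi$ is an admissible test function. Hence $\int q\Psi\,dy=\int q(X(a,s),s)\psi(a)\,da$ does not depend on $s$.
\end{proof}

\section{Ancient limits at the Euler length}\label{sec:ancient}

Throughout this section $U_n$ is a sequence of Type~I solutions on $[-T_n,0)$, with a common constant $A$ and with $T_n\to\infty$. We assume that their energy measures satisfy
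\begin{equation}\label{eq:normalized}
\Ecal_n(B(1))=1\,,\qquad\Ecal_n(B(R))\le C_1R^3\quad\mbox{for all }R\ge1\,.
\end{equation}
Passing to a subsequence, we assume that $\Ecal_n$ converges to a measure $\Ecal_\infty$. The limit is not zero, since it gives mass at least one to $\overline{B(1)}$.

\begin{proposition}[{\bf The limiting energy occupies volume}]\label{prop:rigidity}
The support of $\Ecal_\infty$ has positive Lebesgue measure.
\end{proposition}

\subsection{Compactness}

\begin{lemma}[{\bf The ancient limit}]\label{lem:limit}
Along a subsequence, $U_n$ converges locally uniformly on $\RR^3\times(-\infty,0)$ to an ancient solution $U$, and $U_n(\cdot,0)\rightharpoonup U_*$ weakly in $L^2_{\rm loc}$. The limit has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item It satisfies~\eqref{eq:backward} whenever $R\ge1$ and $|s|\le\delta R$.
\item As $s\uparrow0$, we have $|U(\cdot,s)|^2dy\to\Ecal_\infty$ and $U(\cdot,s)\rightharpoonup U_*$ weakly in $L^2_{\rm loc}$.
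\item For every $s_0<0$, the flow $X(\cdot,s)$ converges locally uniformly as $s\uparrow0$ to a continuous map $X_0$. If $|N|=0$, then $|X_0^{-1}(N)|=0$.
\item For every closed $C^1$ curve $\mathcal C$ and every $s\in[s_0,0)$,
\begin{equation}\label{eq:kelvin}
\oint_{X(\mathcal C,s)}U(y,s)\cdot dy=\oint_{\mathcal C}U(y,s_0)\cdot dy\,.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Lemma~\ref{lem:backward} applies to every $U_n$ with the same constants. The fields $U_n$ are therefore uniformly bounded and uniformly Lipschitz in $y$ on compact subsets of $\RR^3\times(-\infty,0)$. By~\eqref{eq:euler}, \eqref{eq:backward}, and~\eqref{eq:backward:p},
\begin{equation}\label{eq:dt}
\norm{\p_sU_n(\cdot,s)}_{H^{-1}(B(R))}\le C_R|s|^{-3/5}\qquad\mbox{for }|s|\le\delta R\,.
\end{equation}
Mollifying in $y$ and using the Lipschitz bound, we see that the $U_n$ are locally equicontinuous in $s$ as well. The Arzel\`a-Ascoli theorem gives the limit $U$, which satisfies~\eqref{eq:weak} and~(a). The fields $U_n(\cdot,0)$ are bounded in $L^2_{\rm loc}$, because $|U_n(\cdot,0)|^2dy\le\Ecal_n$.

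Fix a test function $\varphi$ and a test field $\Xi$. For small $|s|$, the identity~\eqref{eq:energy}, Lemma~\ref{lem:backward}, and~\eqref{eq:dt} give
\[
\Big|\int\varphi|U_n(\cdot,s)|^2dy-\int\varphi\,d\Ecal_n\Big|+\Big|\int\big(U_n(\cdot,s)-U_n(\cdot,0)\big)\cdot\Xi\,dy\Big|\le C|s|^{2/5}\,,
\]
with $C$ independent of $n$. Letting $n\to\infty$ and then $s\uparrow0$ proves~(b).

By~(a), when $R$ is large a trajectory travels a distance at most $CR^{3/5}|s_0|^{2/5}\le R/2$ during $[s_0,0)$, as long as it remains in $B(R)$. Trajectories which start in $B(R/2)$ therefore do not leave $B(R)$. Their speed is at most $C_R|s|^{-3/5}$, so they converge uniformly as $s\uparrow0$. If $O$ is open, then $\mathbf 1_O(X_0)\le\liminf_{s\uparrow0}\mathbf 1_O(X(\cdot,s))$. Fatou's lemma and conservation of volume give $|X_0^{-1}(O)|\le|O|$, and~(c) follows.

Finally, Kelvin's theorem gives~\eqref{eq:kelvin} for the classical solutions $U_n$ and their flows $X_n$. By Gr\"onwall's inequality, $X_n(\cdot,s)\to X(\cdot,s)$ locally uniformly. By~\eqref{eq:stretch}, the tangent vectors of the parametrized curves $X_n(\mathcal C,s)$ are uniformly bounded, so they converge weak-$*$. Since $U_n(X_n(\cdot,s),s)$ converges uniformly on $\mathcal C$, the identity passes to the limit.
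\end{proof}

\subsection{Rapid decay away from the support}
The limit $U$ need not decay rapidly away from $\supp\Ecal_\infty$, because the pressure drives a potential flow there. The next lemma shows that this is the only obstruction. We call a field \emph{potential} if it is curl free and divergence free.

\begin{lemma}[{\bf Decay modulo potential flows}]\label{lem:decay}
Let $G$ be a ball whose closure is disjoint from $\supp\Ecal_\infty$, and let $G'$ be a smaller concentric ball. For every $k>0$ there are potential fields $H(\cdot,s)$ on $G'$ and a constant $C$ such that
\[
\norm{U(\cdot,s)-H(\cdot,s)}_{L^\infty(G')}\le C|s|^k\qquad\mbox{for all }s\in[-1,0)\,.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:decay}]
All balls in this proof are concentric with $G$, and $s\in[-1,0)$. By Lemma~\ref{lem:limit}(a) and~(b),
\begin{equation}\label{eq:quiet}
\norm{U(\cdot,s)}_{L^\infty(G)}\le C|s|^{-3/5}\,,\qquad\lim_{s\uparrow0}\norm{U(\cdot,s)}_{L^2(G)}=0\,.
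\end{equation}
For $m\ge0$, let $(\mathrm P_m)$ be the following statement. On every ball $G_1\Subset G$ there are potential fields $H(\cdot,s)$, continuous in $s$, with $H$ and $\nabla H$ bounded on $G_1\times[-1,0)$, such that $V=U-H$ obeys
\begin{equation}\label{eq:Pm}
\norm{V(\cdot,s)}_{L^2(G_1)}\le C|s|^m\,,\qquad\lim_{s\uparrow0}\norm{V(\cdot,s)}_{L^2(G_1)}=0\,.
\end{equation}
The statement $(\mathrm P_0)$ holds with $H=0$. In Steps~1 and~2 we show that $(\mathrm P_m)$ implies $(\mathrm P_{m+1/5})$. Given $G_3\Subset G$, we choose $G_3\Subset G_2\Subset G_1\Subset G$, and we take $H$ and $V$ as in~\eqref{eq:Pm}.

\emph{Step 1: a new potential correction.} Set
\[
\mathsf F=\mathbf 1_{G_1}(U\otimes U-H\otimes H)=\mathbf 1_{G_1}(U\otimes V+V\otimes H)\,,\qquad\Pi=R_iR_j\mathsf F_{ij}\,.
\]
By~\eqref{eq:quiet} and~\eqref{eq:Pm}, we have $\norm{\mathsf F}_{L^2(\RR^3)}+\norm{\Pi}_{L^2(\RR^3)}\le C|s|^{m-3/5}$. The distribution
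\[
W(\cdot,s)=\int_s^0\big(\dv\mathsf F+\nabla\Pi\big)(\cdot,s')\,ds'
\]
is divergence free on $\RR^3$, and $\norm{W(\cdot,s)}_{H^{-1}}\le C|s|^{m+2/5}$.

Since $\dv(H\otimes H)=\frac12\nabla|H|^2$, equation~\eqref{eq:weak} shows that $\curl(U-W)$ is independent of $s$ in $G_1$. It tends to zero in distributions as $s\uparrow0$, by~\eqref{eq:quiet}, and so it vanishes. Hence $H'=V-W$ is potential in $G_1$, and in particular harmonic. Interior estimates for harmonic functions give
\begin{equation}\label{eq:Hprime}
\norm{H'}_{C^1(G_2)}\le C\big(\norm{V}_{L^2(G_1)}+\norm{W}_{H^{-1}}\big)\le C|s|^m\,.
\end{equation}
They also show that $H'$ is continuous in $s$ and tends to zero in $C^1(G_2)$ as $s\uparrow0$. Thus on $G_2$ the field $W=U-(H+H')$ is Lipschitz in $y$, locally uniformly in $s$. Its $L^2(G_2)$ norm is at most $C|s|^m$ and tends to zero.

\emph{Step 2: the energy estimate.} Since $V=W+H'$, in $G_2$ we have
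\[
\p_sW+U\cdot\nabla W+U\cdot\nabla H'+V\cdot\nabla H+\nabla\Pi=0\,.
\]
Let $\chi\in C_c^\infty(G_2)$ equal one on $G_3$. Locally in $s$, the field $\chi W$ is bounded in $H^1_0(G_2)$ and its time derivative is bounded in $H^{-1}(G_2)$. We may therefore test with $\chi^2W$, and we obtain
\[
\frac12\frac d{ds}\int\chi^2|W|^2=\int\Big(\frac12|W|^2U+\Pi W\Big)\cdot\nabla(\chi^2)-\int\chi^2W\cdot\big(U\cdot\nabla H'+V\cdot\nabla H\big)\,.
\]
No derivative of $U$ appears on the right side. By~\eqref{eq:quiet}, \eqref{eq:Pm}, and~\eqref{eq:Hprime}, each term there is at most $C|s|^{2m-3/5}$ in absolute value. Integrating from $s$ to $0$ gives $\norm{W}_{L^2(G_3)}\le C|s|^{m+1/5}$. This is $(\mathrm P_{m+1/5})$ on $G_3$, with the potential field $H+H'$.

\emph{Step 3: the pointwise bound.} By induction, $(\mathrm P_m)$ holds for arbitrarily large $m$. We use it on a ball $G_1\Supset G'$, where $V$ has Lipschitz constant at most $C/|s|$. For small $|s|$, inequality~\eqref{eq:interp} with $\rho=|s|^{2(m+1)/5}$ gives $\norm{V}_{L^\infty(G')}\le C|s|^{(2m-3)/5}$. For the remaining $s$ the field $V$ is bounded. It suffices to take $(2m-3)/5\ge k$.
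\end{proof}

\subsection{Proof of Proposition~\ref{prop:rigidity}}
Suppose that $N=\supp\Ecal_\infty$ is Lebesgue null. Fix $s_0<0$, and let $a$ be a point with $X_0(a)\notin N$. By Lemma~\ref{lem:limit}(c), almost every point has this property.

Let $G'\Subset G$ be balls centered at $X_0(a)$, with $\overline G\cap N=\emptyset$. There is $\rho>0$ such that $X(B(a,\rho),s)\subset G'$ for all $s$ close to zero. Let $\mathcal C$ be a closed $C^1$ curve in $B(a,\rho)$, and let $H$ be given by Lemma~\ref{lem:decay} with $k=A+1$. The field $H$ is a gradient on the ball $G'$, so it has no circulation along $X(\mathcal C,s)$. By~\eqref{eq:kelvin} and~\eqref{eq:stretch},
\[
\Big|\oint_{\mathcal C}U(y,s_0)\cdot dy\Big|=\Big|\oint_{X(\mathcal C,s)}(U-H)(y,s)\cdot dy\Big|\le C|s|^{A+1}\Big(\frac{|s_0|}{|s|}\Big)^A\operatorname{length}(\mathcal C)\,.
\]
The right side tends to zero as $s\uparrow0$. Hence $U(\cdot,s_0)$ is a gradient in $B(a,\rho)$.

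The bounded function $\omega(\cdot,s_0)$ thus vanishes on an open set of full measure. It follows that $U(\cdot,s_0)$ is harmonic, and it is constant by~\eqref{eq:liouville}. Since $s_0$ was arbitrary, Lemma~\ref{lem:limit}(b) shows that $\Ecal_\infty$ is a multiple of Lebesgue measure. As $\Ecal_\infty\ne0$, this contradicts $|N|=0$.
\qed

\section{The energy measure of a general Type I solution}\label{sec:general}

We use the differentiation theorem for Radon measures~\cite[Theorem~2.12 and Corollary~2.14]{Mattila95} in the following form. If $\sigma$ is a Radon measure, then for $\Ecal$-almost every $x_0$ the ratio $\sigma(B(x_0,r))/\Ecal(B(x_0,r))$ has a finite limit as $r\to0$. If $\sigma\ll\Ecal$, this limit is $d\sigma/d\Ecal$ almost everywhere.

\begin{lemma}[{\bf Selection of the length}]\label{lem:selection}
Let $u$ be a Type~I solution on $[-1,0)$. For $\Ecal$-almost every $x_0$ there are $r_n\to0$ such that the rescalings~\eqref{eq:zoom}, with $r=r_n$ and $\lambda^2=r_n^{-3}\Ecal(B(x_0,r_n))$, satisfy the assumptions of Section~\ref{sec:ancient}.
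\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:selection}]
Let $g(r)=r^{-3}\Ecal(B(x_0,r))$. The first condition in~\eqref{eq:normalized} holds by the choice of $\lambda$. We need $g(Rr_n)\le C_1g(r_n)$ for all $R\ge1$, and $T_n=g(r_n)^{1/2}/r_n\to\infty$.

Taking Lebesgue measure for $\sigma$, we see that for $\Ecal$-almost every $x_0$ the function $g$ has a limit in $(0,\infty]$ as $r\to0$. If the limit is finite, then $g$ is bounded, and any sequence of sufficiently small radii $r_n\to0$ will do. If it is infinite, choose $r_n\ge1/n$ with $g(r_n)\ge\frac12\sup_{r\ge1/n}g(r)$. Then $g(r_n)\to\infty$, which forces $r_n\to0$, and we may take $C_1=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:porous}]
Suppose that $F$ is closed and porous, and that $\Ecal(F)>0$. We choose $x_0\in F$ at which Lemma~\ref{lem:selection} applies and
\[
\lim_{r\to0}\frac{\Ecal(B(x_0,r)\setminus F)}{\Ecal(B(x_0,r))}=0\,.
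\]
Let $F_n=(F-x_0)/r_n$. By~\eqref{eq:normalized}, we have $\Ecal_n(B(R)\setminus F_n)\to0$ for every $R$.

Fix any ball $B(y,\rho)$. For large $n$ we have $\rho r_n\le\rho_0$, so this ball contains a ball $B(y_n,\kappa\rho)$ disjoint from $F_n$. Along a subsequence $y_n\to y_*$, and then
\[
\Ecal_\infty\big(B(y_*,\kappa\rho/2)\big)\le\liminf_{n\to\infty}\Ecal_n\big(B(y_n,\kappa\rho)\big)=0\,.
\]
Thus $\supp\Ecal_\infty$ is porous, and hence Lebesgue null. This contradicts Proposition~\ref{prop:rigidity}. The second assertion of the theorem follows from~\eqref{eq:support} and $0\le\mu\le\Ecal$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
\emph{Step 1: decay of the energy measure.} Suppose that the first bound in~\eqref{eq:power} fails for every $d\in(0,1)$. Then for each $n\ge2$ there is a Type~I solution on $[-1,0)$, with constant $A$ and energy measure $\Ecal^{(n)}$, for which
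\[
g_n(x,r)=r^{-1/n}\Ecal^{(n)}(B(x,r))
\]
is unbounded. For $\eta>0$, the supremum of $g_n$ over $x\in\RR^3$ and $r\ge\eta$ is finite, and it tends to infinity as $\eta\to0$. We choose $x_n$ and $\rho_n\ge\eta$ at which $g_n$ is at least $1-1/n$ times this supremum. Since $\Ecal^{(n)}$ is finite, taking $\eta$ small ensures that $g_n(x_n,\rho_n)\ge1$ and $\rho_n\le n^{-2}$.

We rescale the $n$-th solution about $x_n$, with $r_n=n\rho_n$ and $\lambda_n^2=r_n^{-3}\Ecal^{(n)}(B(x_n,r_n))$. Since $\Ecal^{(n)}(B(x_n,r_n))\ge\rho_n$, we have
\[
T_n^{-1}=r_n/\lambda_n\le n^{5/2}\rho_n^2\to0\,.
\]
The rescaled measures satisfy $\Ecal_n(B(1))=1$ and, by the choice of $x_n$ and $\rho_n$,
\[
\Ecal_n(B(R))\le(1-1/n)^{-1}(nR)^{1/n}\,\Ecal_n(B(1/n))\qquad\mbox{for all }R\ge1\,.
\]
This gives~\eqref{eq:normalized} with $C_1=4$. It also gives $\Ecal_n(B(R)\setminus B(1/n))\to0$ for each $R$. Hence $\supp\Ecal_\infty=\{0\}$, which contradicts Proposition~\ref{prop:rigidity}.

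\emph{Step 2: the velocity.} Let $\Ecal(B(x,r))\le C_*r^d$ for all $x$ and $r$. We rescale about an arbitrary point $x$, with an arbitrary $r>0$ and $\lambda^2=C_*r^{d-3}$. The rescaled energy measure of $B(R)$ is at most $R^d$, so Lemma~\ref{lem:backward} applies with $C_1=1$. Taking $R=1$ and rescaled time $-\delta$ in~\eqref{eq:backward}, we find that
\[
|u(x,t)|\le C\lambda=CC_*^{1/2}r^{(d-3)/2}\qquad\mbox{for}\quad t=-\delta C_*^{-1/2}r^{(5-d)/2}\,,
\]
provided that $t\ge-1$. Every $t\in[-1,0)$ is of this form, and eliminating $r$ gives the second bound in~\eqref{eq:power}.

The first bound shows that $\Ecal$ vanishes on sets of zero $d$-dimensional Hausdorff measure. The last assertion of the theorem then follows from~\eqref{eq:support}.
\end{proof}

\section{Axisymmetric solutions}\label{sec:axi}

Here we follow trajectories backward, and we distinguish a finite axis from a receding axis, as in~\cite{CIV}.

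Suppose that we rescale an axisymmetric solution at lengths $r_n$ about points $(d_nr_n,0,z_n)$, where $d_n\to\infty$. Each rescaled field is equivariant under the rotation by the angle $h/d_n$ about the rescaled axis. For fixed $h$, these rotations converge locally uniformly to the translation by $he_2$, and their linear parts converge to the identity. Every locally uniform limit is therefore independent of $y_2$.

\begin{lemma}[{\bf Two Liouville statements}]\label{lem:axi}
Let $U$ be an ancient solution. Suppose that either
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item $U$ is independent of $y_2$, or
\item $U$ is axisymmetric without swirl, and $|U|\le2|s|^{-1/2}$.
\end{enumerate}
Then $U$ depends only on $s$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:axi}]
In case~(a) we have $\omega_1=-\p_3U_2$ and $\omega_3=\p_1U_2$, so that $\dv(\omega U_2)=\omega\cdot\nabla U_2=0$. By~\eqref{eq:vorticity} and Lemma~\ref{lem:transport}, the norm $\norm{\omega_2(\cdot,s)}_{L^\infty}$ is independent of $s$. It is at most $\sqrt2A/|s|$, and letting $s\to-\infty$ gives $\omega_2=0$. The planar field $(U_1,U_3)$ is then curl free and divergence free, so it is constant in $y$ by~\eqref{eq:liouville}. Now $\dv(\omega U_j)=0$ for $j=1,3$, and the same argument gives $\omega_1=\omega_3=0$. Thus $U_2$ is constant in $y$ as well.

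In case~(b) we have $\omega=\omega_\theta e_\theta$. On the axis $U$ is parallel to $e_3$, so the set $O=\{y'\ne0\}$ is invariant under the flow. We test~\eqref{eq:vorticity} with $\varphi e_\theta/|y'|$, where $\varphi$ is supported in $O$. The field $e_\theta/|y'|$ has a symmetric gradient and is orthogonal to $U$. It follows that the potential vorticity $q=\omega_\theta/|y'|$ solves $\p_sq+\dv(Uq)=0$ in $O$.

Fix $s_0$, $R$, and $\eta>0$, and let $Z=\{a\in B(R)\cap O:|q(a,s_0)|>\eta\}$. Let $s<s_0$. By Lemma~\ref{lem:transport}, almost everywhere on $X(Z,s)$ we have
\[
\eta<|q|\le\frac{\sqrt2A}{|s|\,|y'|}\,.
\]
The velocity bound places $X(Z,s)$ in $B(R+4|s|^{1/2})$. Up to a null set, $X(Z,s)$ therefore lies in a cylinder of radius $\sqrt2A/(\eta|s|)$ and height $2R+8|s|^{1/2}$. Conservation of volume gives
\[
|Z|=|X(Z,s)|\le\frac{2\pi A^2}{\eta^2|s|^2}\big(2R+8|s|^{1/2}\big)\longrightarrow0\qquad\mbox{as }s\to-\infty\,.
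\]
Hence $\omega(\cdot,s_0)=0$, and~\eqref{eq:liouville} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axi}(a)]
The axis is porous, so it carries no defect by Theorem~\ref{thm:porous}. Suppose that $\mu\ne0$. Since $\mu\le\Ecal$, there is a point $x_0$ off the axis at which Lemma~\ref{lem:selection} applies and $\mu(B(x_0,r))/\Ecal(B(x_0,r))$ has a positive limit. After a rotation we may assume that $x_0=(|x_0'|,0,z_0)$. The defects $\mu_n$ of the rescaled solutions then satisfy $\liminf_n\mu_n(B(1))>0$.

Let $U$ be the limit given by Lemma~\ref{lem:limit}. The axis recedes, so $U$ is independent of $y_2$, and it is constant in $y$ by Lemma~\ref{lem:axi}(a). For such fields weak and strong convergence coincide, and Lemma~\ref{lem:limit}(b) gives $\Ecal_\infty=|U_*|^2dy$. For every nonnegative $\varphi\in C_c(\RR^3)$, weak lower semicontinuity now yields
\[
\limsup_{n\to\infty}\int\varphi\,d\mu_n=\int\varphi\,d\Ecal_\infty-\liminf_{n\to\infty}\int\varphi|U_n(\cdot,0)|^2dy\le0\,.
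\]
Taking $\varphi=1$ on $B(1)$, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:axi}(b)]
\emph{Step 1: selection.} The circulation is transported by $u$, so $|\Gamma|\le C_\Gamma$ for all $t<0$. The function $M(t)=(-t)^{1/2}\norm{u(\cdot,t)}_{L^\infty}$ is bounded on compact subintervals of $[-1,0)$. Suppose that it is unbounded. Then there are $t_n\uparrow0$ and $x_n=(|x_n'|,0,z_n)$ such that $\lambda_n=|u(x_n,t_n)|$ satisfies
\[
(-t_n)^{1/2}\lambda_n\ge\frac12\sup_{-1\le t\le t_n}M(t)\longrightarrow\infty\,.
\]
We set $r_n=(-t_n)\lambda_n$, so that $\varepsilon_n=(-t_n)/r_n^2=1/(r_n\lambda_n)\to0$. After passing to a subsequence, $|x_n'|/r_n$ either is bounded or tends to infinity. We rescale by~\eqref{eq:zoom} about $(0,0,z_n)$ in the first case, and about $x_n$ in the second. In both cases $x_n$ corresponds to a bounded sequence $y_n$, and
\[
|U_n(y_n,-1)|=1\,,\qquad|U_n(y,s)|\le2|s|^{-1/2}\quad\mbox{for }s\le-1\,.
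\]

\emph{Step 2: the limit.} For $s\le-1$ the rescaled pressures are uniformly bounded in $\mathrm{BMO}$. As in Lemma~\ref{lem:limit}, a subsequence converges locally uniformly on $\RR^3\times(-\infty,-1]$ to an ancient solution $U$. It satisfies $|U|\le2|s|^{-1/2}$, and $|U(y_*,-1)|=1$ for some $y_*$.

In the first case $U$ is axisymmetric. The rescaled circulation is bounded by $C_\Gamma\varepsilon_n$, so $U$ has no swirl. In the second case $U$ is independent of $y_2$. In either case Lemma~\ref{lem:axi} gives $U(y,s)=c(s)$, with $|c(-1)|=1$ by continuity.

\emph{Step 3: the constant.} Let $\varphi\in C_c^\infty(\RR^3)$ have integral one, and let $\varphi_R=R^{-3}\varphi(\cdot/R)$. Equation~\eqref{eq:euler} and the bounds on the velocity and the pressure give
\[
\Big|\frac d{ds}\int U_n\varphi_R\,dy\Big|\le\frac CR\qquad\mbox{for }s\le-1\,.
\]
We integrate in $s$, and we let $n\to\infty$ and then $R\to\infty$. This shows that $c(s)$ is independent of $s$. Since $|c(s)|\le2|s|^{-1/2}$, we obtain $c=0$, which contradicts $|c(-1)|=1$.
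\end{proof}

\end{document}
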